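\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\eqn#1{(\ref{eq:#1})}
\newcommand{\qBin}[2]{\genfrac{[}{]}{0pt}{0}{#1}{#2}_{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\begin{document}

\title{The Andrews-Gordon Multisum with Arbitrary Linear Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Andrews-Gordon multisum with linear terms
$-M_1N_1-\cdots-M_\nu N_\nu$ for every integer vector $(M_1,\ldots,M_\nu)$.
We then prove that it is a combination of the Andrews-Gordon products with
Laurent polynomial coefficients if and only if $M_1\ge\cdots\ge M_\nu$.
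In all other cases it is not even a finite combination of modular forms with
coefficients meromorphic at $q=1$. This settles a problem of Berkovich and Paule.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

For $\nu\ge1$ and $1\le s\le\nu+1$, the Andrews-Gordon identities \cite{A1} assert that
\begin{equation}
\sum_{\mathbf n}\frac{q^{N_1^2+\cdots+N_\nu^2+N_s+\cdots+N_\nu}}
{(q)_{n_1}\cdots(q)_{n_\nu}}=\Pi_s .
\label{eq:1.1}
\end{equation}
Here $0<|q|<1$, the sum is over $\mathbf n\in\Z_{\ge0}^\nu$,
$N_i=n_i+\cdots+n_\nu$, $(a)_n=(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, and
\begin{equation}
\Pi_s:=\frac1{(q)_\infty}\sum_{r\in\Z}(-1)^rq^{(2\nu+3)\binom{r+1}2-sr}
=\frac{(q^s,q^{2\nu+3-s},q^{2\nu+3};q^{2\nu+3})_\infty}{(q)_\infty}.
\label{eq:1.2}
\end{equation}
We use \eqn{1.2} for all $s\in\Z$. Since
\begin{equation}
\Pi_0=0,\qquad \Pi_{2\nu+3-s}=\Pi_s,\qquad \Pi_{s+2\nu+3}=-q^{-s}\Pi_s,
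\label{eq:1.3}
\end{equation}
each nonzero $\Pi_s$ is one of $\Pi_1,\ldots,\Pi_{\nu+1}$, up to a sign and a power of $q$.

When $\nu=1$, \eqn{1.1} is the pair of Rogers-Ramanujan identities. Garrett, Ismail and
Stanton \cite{GIS} showed that $\sum_n q^{n^2+mn}/(q)_n$ is a combination of the two
Rogers-Ramanujan products with Laurent polynomial coefficients. Berkovich and Paule
\cite{BP1} extended this to all $\nu$ by inserting $q^{-MN_1}$ in \eqn{1.1}, and they
raised the problem of the general multisum
\begin{equation}
F(\M):=\sum_{\mathbf n}\frac{q^{N_1^2+\cdots+N_\nu^2-M_1N_1-\cdots-M_\nu N_\nu}}
{(q)_{n_1}\cdots(q)_{n_\nu}},\qquad \M\in\Z^\nu .
\label{eq:1.4}
\end{equation}
In \cite{BP2} they treated the insertion of $q^{-M(N_1+\cdots+N_\nu)}$, and guessed a
formula for \eqn{1.4} in terms of the $q$-supernomial coefficients of Schilling and
Warnaar \cite{SW}. Stanton \cite{S} evaluated $F(\M)$ for
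$\M=(1,\ldots,1,0,\ldots,0,-1,\ldots,-1)$; see also \cite{DJJ}. Very recently,
Berkovich and Dhar \cite{BD} gave the supernomial formula for
\begin{equation}
M_1\ge M_2\ge\cdots\ge M_\nu\ge0 .
\label{eq:1.5}
\end{equation}
They obtain it as the limit of a polynomial identity, whose proof they defer.

In all of these evaluations $\M$ is weakly decreasing. We remove this restriction and
show what it means. Theorem~\ref{thm:1} evaluates $F(\M)$ for every $\M\in\Z^\nu$. The
formula is a finite sum of products whenever $M_1\ge\cdots\ge M_\nu$, whatever the signs
of the $M_i$. Our main result, Theorem~\ref{thm:2}, is the converse: for no other $\M$
does an identity of Garrett-Ismail-Stanton type exist, even if one admits arbitrary
modular forms in place of the $\Pi_s$ and arbitrary rational coefficients.

Section~\ref{sec:2} contains the evaluation. In Section~\ref{sec:3} we express
$(q)_\infty F(\M)$ through false theta series of higher rank, and in Section~\ref{sec:4}
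we use their behaviour at $q=1$ to prove the converse. Section~\ref{sec:5} lists some
remaining questions. Three technical lemmas are proved in the Appendix.

\section{Evaluation of \eqn{1.4}}\label{sec:2}

Write $|\M|=M_1+\cdots+M_\nu$, $\one=(1,\ldots,1)$ and $L_k=M_k-M_{k+1}$, where
$M_{\nu+1}=0$. For $m\in\Z$ and $j\ge0$ let
\[
\qBin mj=\frac{(q^{m-j+1})_j}{(q)_j}.
\]
Note that $m$ may be negative. With $j_{\nu+1}=0$, define the Laurent polynomials
\begin{equation}
U_J(\M):=\sum_{\substack{j_1,\ldots,j_\nu\ge0\\ j_1+\cdots+j_\nu=J}}\;
\prod_{k=1}^\nu q^{j_k(j_k-M_k)}\qBin{L_k+j_{k+1}}{j_k}.
\label{eq:2.1}
\end{equation}
These are the $q$-supernomial coefficients of \cite{SW} in base $1/q$.

\begin{thm}\label{thm:1}
For every $\M\in\Z^\nu$,
\begin{equation}
F(\M)=\sum_{J\ge0}U_J(\M)\,\Pi_{\nu+2+|\M|-2J},
\label{eq:2.2}
\end{equation}
and for every integer $u\ge1$,
\begin{equation}
F(\M)=\sum_{i=0}^{u-1}\sum_{J\ge0}(-1)^iq^{\binom{i+1}2+uJ}\qBin{u-1}{i}
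U_J(\M+u\one)\,\Pi_{\nu+2+|\M|-u-i-2J}.
\label{eq:2.3}
\end{equation}
The series converge absolutely. If $M_1\ge\cdots\ge M_\nu$, then \eqn{2.2} is a finite sum
when $M_\nu\ge0$, and \eqn{2.3} with $u=-M_\nu$ is a finite sum when $M_\nu<0$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}
A_\M(a):=\sum_{\mathbf n}\frac{a^{N_1+\cdots+N_\nu}q^{\sum_iN_i(N_i-M_i)}}
{(q)_{n_1}\cdots(q)_{n_\nu}}\,(aq^{N_\nu+1})_\infty=\sum_{J\ge0}U_J(\M)a^J .
\label{eq:2.4}
\end{equation}
Expand the $q$-binomial coefficient and the infinite product below by the $q$-binomial
theorem. With $J=i+m+n$ on the right, this gives
\[
\sum_{j\ge0}b^jq^{j^2}\qBin Mj(bq^{j+N+1})_\infty
=\sum_{i,m,n\ge0}\frac{b^Jq^{\binom{J+1}2+\binom i2}(-q^M)^m(-q^N)^n}{(q)_i(q)_m(q)_n}.
\]
So the left side is symmetric in $M$ and $N$, which is a limiting case of Heine's
transformation. Taking $b=aq^{-M_k}$, $M=L_k+j_{k+1}$ and $N=N_{k-1}$, we get
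\begin{multline*}
\sum_{j_k}a^{j_k}q^{j_k(j_k-M_k)}\qBin{L_k+j_{k+1}}{j_k}(aq^{j_k-M_k+N_{k-1}+1})_\infty\\
=\sum_{N_k}a^{N_k}q^{N_k(N_k-M_k)}\qBin{N_{k-1}}{N_k}(aq^{j_{k+1}-M_{k+1}+N_k+1})_\infty .
\end{multline*}
Apply this for $k=1,\ldots,\nu$ in turn, with $N_0=\infty$. It transforms the right side
of \eqn{2.4} into the left side.

Next, the unit Bailey pair and one step of Bailey's lemma \cite{A2} give
\[
\frac1{(q)_N}=\sum_{r=0}^N
\frac{(-a)^rq^{r(3r-1)/2}(1-aq^{2r})(a)_r}{(1-a)(q)_r(q)_{N-r}(aq)_{N+r}} .
\]
Let $a\to q^u$ with $u\ge0$, and replace $r$ by $-r-u$ in the terms that come from
$-aq^{2r}$. With $1/(q)_n=0$ for $n<0$, the result is
\begin{equation}
\frac1{(q)_N}=\sum_{r\in\Z}\frac{\alpha_r}{(q)_{N-r}(q)_{N+r+u}},\qquad
\alpha_r=(-1)^rq^{r(3r-1)/2+ur}(q^{r+1})_{u-1},
\label{eq:2.5}
\end{equation}
where the last factor of $\alpha_r$ is omitted if $u=0$. (For such bilateral pairs see
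\cite{DJK}.) Insert \eqn{2.5} with $N=N_\nu$ in \eqn{1.4}, and replace every $N_i$ by
$N_i+r$. We obtain
\begin{equation}
F(\M)=\frac1{(q)_\infty}\sum_{r\in\Z}\alpha_r\,q^{\nu r^2-|\M|r}A_{\M+u\one}(q^{2r+u}).
\label{eq:2.6}
\end{equation}
Now use \eqn{2.4}, expand $(q^{r+1})_{u-1}$, and sum over $r$ by \eqn{1.2}. This gives
\eqn{2.2} for $u=0$ and \eqn{2.3} for $u\ge1$.

To justify the interchange, expand $(aq^{N_\nu+1})_\infty$ in \eqn{2.4} in powers $a^i$.
A term with $N_1+\cdots+N_\nu+i=J$ carries a power of $q$ with exponent at least
\[
N_1^2+\cdots+N_{\nu-1}^2+\tfrac12(N_\nu+i)^2-O(J)\ge\frac{J^2}{\nu+1}-O(J).
\]
The absolute values in the sum over $r$ add up to at most
$|q|^{-2J^2/(2\nu+3)-O(J+1)}$. Since $1/(\nu+1)>2/(2\nu+3)$, the double series converges
absolutely. Finally, if all $L_k\ge0$, then $j_k\le M_k$ in every nonzero term of
\eqn{2.1}. This proves the last assertion.
\end{proof}

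Under \eqn{1.5}, collecting terms in \eqn{2.2} by \eqn{1.3} gives the evaluation stated in
\cite{BD}. A simple unordered example, with $\nu=2$, is
\begin{equation}
F(-1,0)=\sum_{\mathbf n}\frac{q^{N_1^2+N_2^2+N_1}}{(q)_{n_1}(q)_{n_2}}
=\sum_{J\ge0}(-1)^Jq^{\binom{J+1}2}\Pi_{3-2J}.
\label{eq:2.7}
\end{equation}

\section{Reduction to False Theta Series}\label{sec:3}

From now on $q=e^{-t}$, $e(x)=e^{2\pi\ii x}$ and $u=\max(0,-M_\nu)$, and we redefine
$L_\nu=\max(0,M_\nu)$. We call $k$ an \emph{ascent} if $L_k<0$, that is, if $k<\nu$ and
$M_k<M_{k+1}$. Put
\[
g(x)=q^{x^2},\qquad\lambda(x)=q^{-x}-q^x,\qquad z(x)=q^{-x}+q^x .
\]
With $Tf(x)=f(x+\frac12)$, define the operators
\[
\delta=T^{-1}-T,\qquad\mu=\tfrac12(T^{-1}+T),\qquad D=\lambda^{-1}\delta,\qquad
\Sigma f(x)=\sum_{j\ge0}f(x+\tfrac12+j).
\]
Up to a constant, $D$ is the Askey-Wilson operator. On functions with Gaussian decay as
$x\to+\infty$ we have $\delta\Sigma=1$, and $D$ has the inverse $\Sigma\lambda$.

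For $\M$ of any length $k$, let $\gamma_\M(x)=q^{\sum_i(x-M_i/2)^2}A_\M(q^{2x})$, and let
$\gamma_\emptyset=1$. Then
\begin{equation}
\gamma_{(\M,0)}=g\gamma_\M,\qquad D(g\gamma_\M)=q^{1/4}g\gamma_{\M+\one}.
\label{eq:3.1}
\end{equation}
The first relation follows from \eqn{2.1} and \eqn{2.4}. For the second, note that
$\gamma_\M(x-\frac12)$ and $\gamma_\M(x+\frac12)$ are the multisum $\gamma_{\M+\one}(x)$
with the extra factors $1-q^{2x+N_k}$ and $1-q^{N_k}$, respectively. Hence
$q^{-x}\gamma_\M(x-\frac12)-q^x\gamma_\M(x+\frac12)=\lambda(x)\gamma_{\M+\one}(x)$, as
required. This is a dual form of the Bailey lattice \cite{AAB}, and its inversion
corresponds to Lovejoy's lattice \cite{L}.

Define
\begin{equation}
G_0=g,\qquad G_k=D^{L_k}(gG_{k-1})\quad(1\le k\le\nu).
\label{eq:3.2}
\end{equation}
By \eqn{3.1}, $G_\nu$ is a power of $q$ times $g\gamma_{\M+u\one}$. So \eqn{2.6} says
that, up to a rational power of $q$,
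\begin{equation}
(q)_\infty F(\M)=\sum_{x\in u/2+\Z}(-1)^{x-u/2}q^{x^2/2}\phi(x)G_\nu(x),
\label{eq:3.3}
\end{equation}
where $\phi(x)=q^{-x/2}$ if $u=0$, and $\phi(x)=q^{-(u+1)x/2}(q^{x+1-u/2})_{u-1}$
otherwise.

A negative power of $D$ requires only one summation. Let $\mathcal P$ be the ring of
polynomials in $z$ over $\Q(q^{1/4})$. For $r\ge1$ write
\[
K_r(x,x')=\prod_{i=1}^{r-1}\frac{z(x')-z(x+i-r/2)}{\lambda(i/2)}
=\sum_j\theta_j(x)\theta'_j(x'),\qquad\theta_j,\theta_j'\in\mathcal P .
\]
We claim that, for any $\epsilon\in\{1-r,3-r,\ldots,r-1\}$,
\begin{equation}
D^{-r}h=\sum_j\theta_j\,T^\epsilon\Sigma(\lambda\theta'_jh).
\label{eq:3.4}
\end{equation}
The right side does not depend on $\epsilon$, because
$T^{\epsilon-2}\Sigma-T^\epsilon\Sigma=T^{\epsilon-1}$ and $K_r(x,x+i-r/2)=0$ for
$0<i<r$. For $r\ge2$, apply $T^{-1}$ to it with $\epsilon=r-1$, and $T$ with
$\epsilon=r-3$. We see that $D$ maps it to
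$\sum_j(D\theta_j)T^{r-2}\Sigma(\lambda\theta_j'h)$. The identity
$z(x+y)-z(x-y)=\lambda(x)\lambda(y)$ gives $D_xK_r=K_{r-1}$, and \eqn{3.4} follows by
induction.

Next we remove the denominators $\lambda$. Call a $\mathcal P$-module of functions
\emph{stable} if $D$ and $\mu$ map it into itself. The product rules
\begin{equation}
\delta(fh)=\delta f\,\mu h+\mu f\,\delta h,\qquad
\mu(fh)=\mu f\,\mu h+\tfrac14\,\delta f\,\delta h
\label{eq:3.5}
\end{equation}
and $\lambda^2\in\mathcal P$ show that $\mathcal P$ is stable. Let $\mathcal N$ be
stable. Then so is $g\mathcal N$, since $Dg,\mu g\in g\mathcal P$. For $h\in\mathcal N$
and $H=\Sigma(\lambda h)$ we have
\[
DH=h,\qquad D\mu H=\lambda^{-1}\mu(\lambda h),\qquad
\mu\mu H=H+\tfrac14\delta(\lambda h).
\]
Both $\lambda^{-1}\mu(\lambda h)$ and $\delta(\lambda h)$ lie in $\mathcal N$, because
$\mu\lambda\in\lambda\mathcal P$ and $\delta\lambda\in\mathcal P$. Thus the module
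generated by $\mathcal N$ and all such $H$ and $\mu H$ is stable. By \eqn{3.4}, with
$\epsilon=0$ or the average of $\epsilon=\pm1$, it contains $D^{-r}\mathcal N$.

Apply this along \eqn{3.2}, and write $\Sigma_k$ for the operator $\Sigma$ introduced at
the ascent $k$. It follows that $q^{x^2/2}\phi G_\nu$ is a finite linear combination of
\emph{words}
\begin{equation}
W=f_d\,T^{\epsilon_{d-1}}\Sigma_{k_{d-1}}f_{d-1}\cdots f_2\,T^{\epsilon_1}\Sigma_{k_1}f_1,
\qquad f_j=q^{c_jx^2+i_jx}.
\label{eq:3.6}
\end{equation}
Here $k_1<\cdots<k_{d-1}$ are ascents, the $i_j$ are rational, and
\begin{equation}
c_1+\cdots+c_j=k_j+1\quad(j<d),\qquad c_1+\cdots+c_d=\nu+\tfrac32 .
\label{eq:3.7}
\end{equation}

\medskip\noindent
Remark: The proof of \eqn{3.4} and the reduction to words use no property of $\Sigma_k$
except linearity and $\delta\Sigma_k=1$. In the reduction, this relation only produces
words from which $\Sigma_k$ has disappeared. So if we replace one $\Sigma_k$, in
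\eqn{3.4} and in the words, by a linear operator $\Sigma^\circ$ with
$\delta\Sigma^\circ=0$, the reduction remains valid once the words without $\Sigma_k$ are
dropped.
\medskip

Call a function on $\Q^d$ \emph{periodic} if, for some $N$, it is supported on
$N^{-1}\Z^d$ and invariant under $N\Z^d$. Let $\cc=(c_1,\ldots,c_d)$ be a composition of
$\nu+\frac32$ into positive rationals. An \emph{elementary series} of type $\cc$ is
\begin{equation}
Z(t)=\sum_{x_j-x_{j+1}\in\kappa_j+N\Z_{\ge0}\ (j<d)}\chi(x_d)\,
e^{-t(c_1x_1^2+\cdots+c_dx_d^2)},
\label{eq:3.8}
\end{equation}
where $\kappa_j\in\Q$, $N\in\Z_{>0}$ and $\chi$ is periodic. Inserting \eqn{3.6} in
\eqn{3.3} and completing squares, we arrive at
\begin{equation}
(q)_\infty F(\M)=\sum_Wa_W\,Z_W(t).
\label{eq:3.9}
\end{equation}
The sum is finite, and each $a_W$ is a rational function of a root of $q$. Each $Z_W$ is
elementary, with $N=1$ and $\chi(x+1)=-\chi(x)$.

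\section{The Necessity of the Ordering}\label{sec:4}

Call a holomorphic function $h(t)$ on $\operatorname{Re}t>0$ \emph{modular} if, for some
$w\in\frac12\Z$, both $h(t)$ and $t^{-w}h(\pi^2/t)$ have a period in $2\pi\ii\Z_{>0}$.
This includes every weakly holomorphic modular form of integral or half-integral weight
on a subgroup of finite index, with multiplier of finite order. In particular, it includes
$(q)_\infty$ and the $\Pi_s$, after multiplication by suitable rational powers of $q$.

\begin{thm}\label{thm:2}
For $\nu\ge1$ and $\M\in\Z^\nu$ the following are equivalent.
\begin{enumerate}
\item[(i)] $M_1\ge M_2\ge\cdots\ge M_\nu$.
\item[(ii)] $F(\M)$ is a linear combination of $\Pi_1,\ldots,\Pi_{\nu+1}$ with
coefficients in $\Z[q,q^{-1}]$.
\item[(iii)] On some interval $1-\varepsilon<q<1$, $F(\M)$ is a finite linear combination
of modular functions with coefficients meromorphic at $q=1$.
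\end{enumerate}
\end{thm}

Theorem~\ref{thm:1} shows that (i) implies (ii), and (ii) clearly implies (iii). The rest
of this section shows that (iii) fails if there is an ascent. The idea is that an ascent
leaves a false theta series of rank two in the expansion of $F(\M)$ at $q=1$, and that
nothing can cancel it.

For periodic $f$ on $\Q^d$ put
\[
\Theta_\cc[f](t)=\sum_{x_1>\cdots>x_d}f(x)\,e^{-t(c_1x_1^2+\cdots+c_dx_d^2)} .
\]
For $S\subseteq\{1,\ldots,d-1\}$, let $\cc_S$ be the coarser composition obtained by
merging $c_j$ with $c_{j+1}$ for all $j\notin S$. We view a point $y$ for $\cc_S$ as a
point of $\Q^d$ by repeating coordinates, and we restrict functions accordingly.

Given \eqn{3.8}, define
\[
R_j(\xi)=\frac{e(-\kappa_j\xi)}{1-e(-N\xi)},\qquad
\rho_j(\xi)=2\pi\ii\operatorname{Res}_\xi R_j\qquad(j<d),
\]
and let $\rho_d(\xi)$ be the mean of $\chi(x)e(-\xi x)$ per unit length. Put
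$\mathcal E(\xi)=\sum_{j=1}^d(\xi_j-\xi_{j-1})^2/c_j$. For a point $y$ for $\cc_S$, put
$v_j=c_1y_1+\cdots+c_jy_j$ and
\begin{equation}
J_S(y;\sigma)=\frac{(\sigma/\pi)^{d/2}}{\sqrt{c_1\cdots c_d}}
\prod_{j\in S\cup\{d\}}\rho_j(v_j)\int e^{-\sigma\mathcal E(\xi)}
\prod_{j\notin S\cup\{d\}}R_j(v_j+\xi_j)\,d\xi_j .
\label{eq:4.1}
\end{equation}
Here $\xi_j=0$ for $j\in S\cup\{0,d\}$, and the other $\xi_j$ run over the line
$\eta+e^{\pi\ii/8}\R$ with $\eta>0$ small.

\begin{lem}\label{lem:1}
The function $J_S(y;\sigma)$ is periodic in $y$, with support lattice and period
independent of $\sigma$. As $\sigma\to\infty$ in $-\pi/2<\arg\sigma\le0$, it has a uniform
asymptotic expansion in descending powers of $\sigma^{1/2}$. In this sector
\begin{equation}
Z(\pi^2/\sigma)=\sum_S\Theta_{\cc_S}[J_S(\,\cdot\,;\sigma)](\sigma).
\label{eq:4.2}
\end{equation}
\end{lem}

Transformation laws of this kind for false theta functions of higher rank are known
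\cite{BKMN,M}. We need the explicit form \eqn{4.1}, so we include a proof.

We will repeatedly \emph{compare coefficients}, in the following sense. Suppose that a
finite sum $\sum b_j(\sigma)h_j(\sigma)$ vanishes for large $\sigma$ in the sector. Suppose
also that the $h_j$ have a common period $2\pi\ii N$, and that the $b_j$ have expansions
as in Lemma~\ref{lem:1}. Put $\sigma=\sigma_0-2\pi\ii Nn$ and let $n\to\infty$. It follows
that the sum still vanishes when each $b_j$ is replaced by its coefficient of a given
power of $\sigma$.

For a composition $(c_1,c_2)$ and $y\in\Q^2$ write
\[
\xi(y)=c_1y_1+c_2y_2,\qquad\ell(y)=\sqrt{c_1c_2}\,(y_1-y_2).
\]

\begin{lem}\label{lem:2}
Suppose that a finite sum $\sum_\cc\Theta_\cc[f_\cc]$ is a finite sum of modular
functions. For each $\cc$ of length two there is then a function $\tilde f_\cc$, equal to
$f_\cc$ plus a linear combination of restrictions of the $f_{\cc'}$ with $\cc'$ strictly
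finer than $\cc$, such that for all $\xi_0\ge0$ and $\ell_0>0$
\begin{equation}
\sum_{\cc=(c_1,c_2)}\ \sum_{|\xi(y)|=\xi_0,\ |\ell(y)|=\ell_0}
\sgn(\ell(y))\,\tilde f_\cc(y)=0 .
\label{eq:4.3}
\end{equation}
\end{lem}

For an integer $C$ with $2\le C\le\nu$, put $b=2\nu+3-2C$. To the composition $(C,b/2)$
attach the set
\[
Y_C=\{(m/C,\,l/b):m\in\Z,\ l\text{ odd}\}.
\]

\begin{lem}\label{lem:3}
Every nonempty set $\mathcal C\subseteq\{2,\ldots,\nu\}$ contains a $C$ for which some
$y=(m/C,l/b)\in Y_C$ has the following properties.
\begin{enumerate}
\item[(a)] $\gcd(m,C)=\gcd(l,b)=1$ and $\cos\pi y_1\ne\cos\pi y_2$.
\item[(b)] In the disjoint union of the $Y_{C'}$, $C'\in\mathcal C$, the only points with
the same $|\xi|$ and $|\ell|$ as $y$ are $\pm y\in Y_C$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Assume (iii), and assume that $\mathcal C=\{k+1:k\text{ an ascent}\}$ is not empty. Take
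$C$ and $y$ from Lemma~\ref{lem:3}, and put $k=C-1$, $r=-L_k\ge1$ and $\sigma=\pi^2/t$.

\smallskip\noindent\emph{First step.}
By Lemma~\ref{lem:1}, \eqn{3.9} takes the form
\[
(q)_\infty F(\M)=\sum_\cc\Theta_\cc[\Psi_\cc(\,\cdot\,;\sigma)](\sigma),
\]
where $\Psi_\cc$ collects the terms $a_WJ_S$ that belong to the composition $\cc$. Let
$f_\cc$ be the coefficient of $\sigma^r$ in the expansion of $\Psi_\cc$. The identity
(iii) extends analytically to small $t$ with $\operatorname{Re}t>0$. Comparing
coefficients, we see that $\sum_\cc\Theta_\cc[f_\cc]$ is a finite sum of modular
functions.

By \eqn{3.7}, the proper partial sums of each $\cc$ lie in $\mathcal C$. By \eqn{4.1},
$f_\cc$ is supported on the points with $v_j\in\Z$ for $j<d$ and $v_d\in\frac12+\Z$. So
the functions $\tilde f_\cc$ of Lemma~\ref{lem:2} are supported on the sets $Y_{C'}$,
$C'\in\mathcal C$. Moreover, $f_\cc(\pm y)=0$ if $\cc$ is strictly finer than $(C,b/2)$.
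Indeed, an additional partial sum $C'$ would require $C'm/C\in\Z$ with $0<C'<C$, or
$(C'-C)l/b\in\Z$ with $0<C'-C<b$, and (a) excludes both. Write $\psi=f_{(C,b/2)}$. Now
\eqn{4.3} and (b) give
\begin{equation}
\psi(y)=\psi(-y).
\label{eq:4.4}
\end{equation}

\smallskip\noindent\emph{Second step.}
We describe the expansion of $\Psi_{(C,b/2)}(y;\sigma)$ in terms of \eqn{3.2}. Only words
containing $\Sigma_k$ contribute. Write $h(x)=\int\hat h(\xi)e(-\xi x)\,d\xi$. Then
$\delta$ multiplies $\hat h$ by $2\ii\sin\pi\xi$, and $\Sigma$ divides by this factor.
Taking the residue at $\xi=m$ replaces $\Sigma$ by
\[
\Sigma^\circ h(x)=(-1)^me(-mx)\int h(x')e(mx')\,dx',
\]
and $\delta\Sigma^\circ=0$. Up to the factor $e^{-\sigma(Cy_1^2+by_2^2/2)}$, the
contribution \eqn{4.1} of a word $W$ is therefore the Fourier integral for
\begin{equation}
e(-u\xi/2)\int W(x)e(\xi x)\,dx,\qquad\xi=m+l/2,
\label{eq:4.5}
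\end{equation}
with $\Sigma_k$ replaced by $\Sigma^\circ$. Each other $\Sigma$ appears as a factor
$1/(2\ii\sin\pi\xi_j)$. By (a), this factor is regular at the saddle point $\xi_j=v_j$.

Put $X=tx$, $X'=\pi\ii y_1$ and $X''=\pi\ii y_2$, and consider the spaces of formal series
\[
e^{-cX^2/t}\,\C[[X-X',t]][t^{-1}],\qquad
e(-mx)\,e^{-cX^2/t}\,\C[[X-X'',t]][t^{-1}].
\]
We use the first before $\Sigma^\circ$ is applied and the second afterwards. We call the
series factor the \emph{amplitude}. Modulo $t$, the operator $\delta$ multiplies the
amplitude by $2\sinh cX$ in the first space and by $(-1)^m2\sinh cX$ in the second. At
step $j$ of \eqn{3.2} we have $c=j+1$ if $j<k$, and $c=j-k$ if $j>k$. By (a), both
$\delta$ and $\lambda=2\sinh X$ are then invertible. So $W$ can be evaluated formally,
with $\Sigma_j=\delta^{-1}$ for $j\ne k$. The integrals in $\Sigma^\circ$ and \eqn{4.5}
are Gaussian integrals centered at $X'$ and $X''$, and we evaluate them term by term.

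This formal value is the asymptotic expansion of the Fourier integral. To see this,
replace each $1/\delta$ by $\delta_0^{-1}\sum_{i<n}(1-\delta/\delta_0)^i$, where
$\delta_0=2\ii\sin\pi v_j$. The integrand of \eqn{4.1} changes by a term vanishing to
order $n$ at the saddle point. The amplitudes change by terms of order $n$ in $t^{1/2}$
and $X-X'$ or $X-X''$. So both values change by $O(t^{n/2-1})$. After the replacement all
functions are finite sums of Gaussians, and the two values agree. Now let $n\to\infty$.

By the Remark in Section~\ref{sec:3}, we may sum over $W$ before evaluating. Hence, up to a
power of $q$, the expansion of $\Psi_{(C,b/2)}(y;\sigma)$ is the formal value of \eqn{4.5}
with $q^{x^2/2}\phi G_\nu$ in place of $W$. Here $G_\nu$ is computed from \eqn{3.2}, and
$D^{L_k}$ is replaced by \eqn{3.4} with $\Sigma^\circ$.

\smallskip\noindent\emph{Third step.}
The leading term can now be read off. For $j\ne k$, the operator $D^{L_j}$ multiplies the
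leading amplitude by $(\pm\sinh cX/\sinh X)^{L_j}$. The kernel $K_r$ contributes
$2^{r-1}t^{1-r}(\cosh X'-\cosh X'')^{r-1}/(r-1)!$, and each of the two integrals contributes
a nonzero constant times $t^{-1/2}$. Modulo $t$, the function $\phi$ is
\[
\phi_0(X)=\begin{cases}e^{X/2},&\text{if }u=0,\\
e^X(2\sinh(X/2))^{u-1},&\text{if }u\ge1.\end{cases}
\]
The leading power is thus $t^{-r}$, and
\begin{multline*}
\psi(y)=B\,(-1)^{mB'}e(-u\xi/2)\,\phi_0(\pi\ii y_2)\,\sin(\pi y_1)\,
(\cos\pi y_1-\cos\pi y_2)^{r-1}\\
\times\prod_{j<k}\Bigl(\frac{\sin(j+1)\pi y_1}{\sin\pi y_1}\Bigr)^{L_j}
\prod_{j>k}\Bigl(\frac{\sin(j-k)\pi y_2}{\sin\pi y_2}\Bigr)^{L_j}.
\end{multline*}
The constants $B\ne0$ and $B'\in\Z$ are the same for $-y$. By (a), no factor vanishes.
Since $e(u\xi)=(-1)^u$, the difference $\psi(y)-\psi(-y)$ is a nonzero multiple of
\[
\phi_0(\pi\ii y_2)+(-1)^u\phi_0(-\pi\ii y_2)=
\begin{cases}2\cos(\pi y_2/2),&\text{if }u=0,\\
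(2\ii\sin(\pi y_2/2))^{u-1}\,2\ii\sin\pi y_2,&\text{if }u\ge1.\end{cases}
\]
This is not zero, because $b\ge3$ and so $y_2\notin\Z$. We have contradicted \eqn{4.4}.
\end{proof}

\section{Concluding Remarks}\label{sec:5}

Theorem~\ref{thm:2} concerns one multisum at a time, and the obstructions of different
multisums can cancel. For $\nu=2$, for instance, \eqn{2.2} and \eqn{2.7} give
\[
F(0,1)+F(-1,0)=\Pi_2+\Pi_3,
\]
which is one of Stanton's binomial identities \cite{S}. Neither term on the left is a
combination of products. It would be interesting to find all linear relations among the
$F(\M)$ over $\Q(q)$.

We have not considered the polynomial identity announced in \cite{BD}, nor Bressoud's
identities for even moduli. The latter differ from \eqn{1.1} only in the initial Bailey
pair, so one may expect a similar dichotomy for them.

\section{Appendix}

\subsection*{Proof of Lemma~\ref{lem:1}}
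First let $\sigma=\pi^2/t>0$. Put $w_j=x_j-x_{j+1}$, $w_d=x_d$ and $\xi_0=0$. Then
\[
e^{-t\sum c_jx_j^2}=\frac{(\sigma/\pi)^{d/2}}{\sqrt{c_1\cdots c_d}}
\int_{\R^d}e^{-\sigma\mathcal E(\xi)}e(-\xi_1w_1-\cdots-\xi_dw_d)\,d\xi .
\]
Move $\xi_1,\ldots,\xi_{d-1}$ to $\R-\ii$, sum the geometric series in
$w_1,\ldots,w_{d-1}$, and apply Poisson summation to $w_d$. This gives
\begin{equation}
Z=\frac{(\sigma/\pi)^{d/2}}{\sqrt{c_1\cdots c_d}}\sum_{\xi_d}\rho_d(\xi_d)\,I^-,\qquad
I^-=\int_{(\R-\ii)^{d-1}}e^{-\sigma\mathcal E(\xi)}\prod_{j<d}R_j(\xi_j)\,d\xi_j .
\label{eq:A.1}
\end{equation}

We study $I^-$ for arbitrary rational endpoints $\xi_0,\xi_d$. Let $C_j=c_1+\cdots+c_j$. A
\emph{polygon} $(S,p)$ consists of $S\subseteq\{1,\ldots,d-1\}$ and a pole $p_j$ of $R_j$
for each $j\in S$. Its graph joins $(0,\xi_0)$, the vertices $(C_j,p_j)$, and
$(C_d,\xi_d)$. Let $v_j$ be its height at $C_j$. Define $I^-(S,p)$ from $I^-$ by putting
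$\xi_j=p_j$ and replacing $R_j\,d\xi_j$ by $\rho_j(p_j)$ for $j\in S$. Define $I(S,p)$ in
the same way, but let each remaining $\xi_j$ run over a contour, horizontal at infinity,
that passes below the poles $\le v_j$ and above the poles $>v_j$. We claim that
\begin{equation}
I^-=\sum_{(S,p)\text{ strictly concave at every vertex}}I(S,p).
\label{eq:A.2}
\end{equation}
All sums over polygons converge absolutely, thanks to the Gaussian factor.

We use induction on $d$. Pushing down the contours of $I(\emptyset)$, we get
\[
I(\emptyset)=I^-+\sum(-1)^{|S|}I^-(S,p),
\]
summed over the polygons with $S\ne\emptyset$ whose vertices lie strictly above the chord
from $(0,\xi_0)$ to $(C_d,\xi_d)$. Each $I^-(S,p)$ is a product of shorter integrals, and
we expand these by \eqn{A.2}. Consider a polygon $(S',p)$ with $S'\ne\emptyset$. For
$j\in S'$, let $\alpha_j=1$ if it is strictly concave at $j$, let $\beta_j=1$ if its vertex
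$j$ is strictly above the chord, and let these numbers be $0$ otherwise. The coefficient
of $I(S',p)$ in $I(\emptyset)-I^-$ is then
\[
\prod_{j\in S'}(\alpha_j-\beta_j)-\prod_{j\in S'}\alpha_j .
\]
The first product is zero. Indeed, measure heights from the chord. If some vertex has
positive height, the last highest vertex has $\alpha_j=\beta_j=1$. If not, a lowest vertex
has $\alpha_j=\beta_j=0$. This proves \eqn{A.2}. (The argument is a case of Langlands'
combinatorial lemma; see \cite[\S6]{Ar}.)

A polygon is strictly concave at every vertex exactly when its slopes $y$ strictly
decrease. If $\xi$ vanishes on $S\cup\{0,d\}$, then
$\mathcal E(v+\xi)=\sum c_jy_j^2+\mathcal E(\xi)$. After this shift we straighten all
contours simultaneously to $\eta+e^{\pi\ii/8}\R$, through graphs of slope at most
$\tan(\pi/8)$. This is allowed because $\operatorname{Re}\mathcal E$ grows quadratically
on them, while the $R_j$ grow at most exponentially. So \eqn{A.1} and \eqn{A.2} give
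\eqn{4.2} for $\sigma>0$.

The $\rho_j$ are periodic, and the $R_j$ have an integer period, so $J_S$ is periodic in
$y$. The integrals \eqn{4.1} converge for $|\arg\sigma+\pi/4|<\pi/2$, and \eqn{4.2} extends
by analytic continuation. Taking $\eta=|\sigma|^{-1/2}$ and expanding each $R_j$ in its
Laurent series at $v_j$ gives the asymptotic expansion.\qed

\subsection*{Proof of Lemma~\ref{lem:2}}
Write $h\sim0$ if $h$ is a finite sum of modular functions. This property is preserved by
$h(t)\mapsto\overline{h(\bar t)}$. By Poisson summation, $\Theta_\cc[f]\sim0$ if $\cc$ has
length one.

For periodic $f$, let $f^\sharp(y)$ be $(c_1\cdots c_d)^{-1/2}$ times the mean of
$f(x)e(-\sum c_jx_jy_j)$ per unit volume. By Fourier inversion,
$f\mapsto\overline{f^\sharp}$ is an involution. Each $\Theta_\cc[f]$ is a linear
combination of elementary series with $0<\kappa_j\le N$, so Lemma~\ref{lem:1} applies to
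it. Since $R_j(v_j+\xi)=\rho_j(v_j)/(2\pi\ii\xi)+O(1)$, we get
\[
J_S(y;\sigma)=(\sigma/\pi)^{d/2}\bigl(\omega_Sf^\sharp(y)+o(1)\bigr),\qquad
\omega_S=\int e^{-\sigma\mathcal E(\xi)}\prod_{j\notin S\cup\{d\}}
\frac{d\xi_j}{2\pi\ii\xi_j}.
\]
The constant $\omega_S$ depends only on $\cc$ and $S$, and it is $1$ when $\cc_S=\cc$.

Let $d$ be the greatest length in the relation $\sum\Theta_\cc[f_\cc]\sim0$. Substitute
$t=\pi^2/\sigma$, compare coefficients of $\sigma^{d/2}$, and conjugate. We obtain
\begin{equation}
\sum_{\cc\text{ of length }d}\ \sum_S\overline{\omega_S}\,
\Theta_{\cc_S}\bigl[\,\overline{f_\cc^\sharp}\,\bigr]\sim0 .
\label{eq:A.3}
\end{equation}
Repeating this operation gives \eqn{A.3} with $f_\cc$ in place of $\overline{f_\cc^\sharp}$.
If $d\ge3$, we subtract the latter relation from the original one. This removes all terms
of length $d$, and changes the other $f_\cc$ only by multiples of restrictions from finer
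compositions. Continuing in this way, we reach
$\sum_{\cc=(c_1,c_2)}\Theta_\cc[\tilde f_\cc]\sim0$ with $\tilde f_\cc$ of the required
form. By \eqn{A.3},
\begin{equation}
\sum_{\cc=(c_1,c_2)}\Theta_\cc[h_\cc]\sim0,\qquad\text{where }
h_\cc^\sharp=\overline{\tilde f_\cc}.
\label{eq:A.4}
\end{equation}

Apply Lemma~\ref{lem:1} to \eqn{A.4}, and compare coefficients of $\sigma^{1/2-n}$ for large
integers $n$. The modular functions and the terms with $S=\{1\}$ do not contribute. Put
$c=\nu+\frac32$. For $S=\emptyset$ we have $\mathcal E=c\,\xi_1^2/(c_1c_2)$. The function
$R_1$ is bounded away from its poles, since $0<\kappa_1\le N$. By its partial fraction
expansion, the coefficient of $\xi_1^{2n}$ in $R_1(v_1+\xi_1)$ is
\[
-\frac1{2\pi\ii}\sum_{p\ne v_1}\frac{\rho_1(p)}{(p-v_1)^{2n+1}} .
\]
Determine $y\in\Q^2$ by $c_1y_1=p$ and $\xi(y)=v_2$. Then
$p-v_1=\sqrt{c_1c_2}\,\ell(y)/c$. The Gaussian integral of $\xi_1^{2n}$ equals
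$\Gamma(n+\frac12)(c_1c_2/c\sigma)^{n+1/2}$. So, up to a nonzero factor depending only on
$n$ and $c$, the comparison gives
\[
\sum_\cc\ \sum_{\ell(y)\ne0}h_\cc^\sharp(y)\,\ell(y)^{-2n-1}e^{-\sigma\xi(y)^2/c}=0 .
\]
The terms with a given $|\xi(y)|$ must sum to zero. They form an absolutely convergent
Dirichlet series in $|\ell(y)|$ that vanishes for all large $n$. Hence each of its
coefficients is zero, which is the complex conjugate of \eqn{4.3}.\qed

\subsection*{Proof of Lemma~\ref{lem:3}}
For $C\in\mathcal C$ write $C/b=\alpha/\beta$ in lowest terms, and put $n=2\alpha+\beta$.
Then $n$ divides $2\nu+3$ and is coprime to $2\alpha\beta$. For $(m/C,l/b)\in Y_C$ put
\[
j=\beta m-\alpha l,\qquad\zeta=2m+l,\qquad Q=2\beta m^2+\alpha l^2 .
\]
Then $\xi=\zeta/2$ and $\ell^2=j^2/(2\alpha\beta)$, and direct calculation gives
\begin{equation}
j+\alpha\zeta=nm,\qquad nQ=2j^2+\alpha\beta\zeta^2,\qquad Q\equiv(2m-l)j\pmod n .
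\label{eq:A.5}
\end{equation}
The numbers $n$ and $\alpha\beta$ determine $C$, because $2\alpha$ and $\beta$ are the even
and the odd root of $x^2-nx+2\alpha\beta$.

Choose $C\in\mathcal C$ with $\alpha\beta$ maximal and, subject to this, with $n$ minimal.
By the Chinese remainder theorem, choose $m$ and $l$ such that
\begin{enumerate}
\item $l$ and $m+C$ are odd, and $3\nmid ml$;
\item $p\nmid mlQ$ for every prime $p\ge5$ dividing $Cb(2\nu+3)$;
\item $m\equiv-l\pmod3$ if $n=3$;
\item $m\equiv l\pmod3$ and $9\nmid Q$ if $3\mid n$ and $n>3$.
\end{enumerate}
Condition (2) can be met because $2\beta m^2+\alpha$ has at most two zeros modulo $p$.
Condition (4) can be met because $m\mapsto m+3$ changes $Q$ modulo $9$.

Clearly $\gcd(m,C)=\gcd(l,b)=1$, and so $\gcd(j,\alpha\beta)=1$. If
$\cos\pi y_1=\cos\pi y_2$, then $C=b$ and $m\equiv\pm l\pmod{2b}$, contrary to (1). This
proves (a). We also have $n\nmid j$. Otherwise $n\mid Q$ by \eqn{A.5}, so $n=3$ by (2) and
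(4). Then $j=m-l$, contrary to (1) and (3).

Now let $y'\in Y_{C'}$ have the same $|\xi|$ and $|\ell|$ as $y$, and mark its data by
primes. Changing the sign of $y'$, we may assume $\zeta'=\zeta$. From
$j^2\alpha'\beta'=j'^2\alpha\beta$ we get $\alpha\beta\mid\alpha'\beta'$. By maximality,
$\alpha'\beta'=\alpha\beta$ and $j'=\pm j$. If $C'=C$, then $j'=-j$ would give $n\mid2j$ by
\eqn{A.5}. So $j'=j$ and $y'=y$.

Suppose that $C'\ne C$. Then $n'>n$, and $n'Q'=nQ$ by \eqn{A.5}. Some prime $p$ divides
$n'$ to a higher power than it divides $n$. It divides both $Q$ and $2\nu+3$, so $p=3$ by
(2). Now $3\mid n'$ gives $\alpha\beta=\alpha'\beta'\equiv1\pmod3$, whence $3\mid n$. Also
$n>3$, since $\alpha\beta=1$ would force $n'=n$. By (4), $3\mid j$. Hence $3\mid j'$, and
$3\mid Q'$ by \eqn{A.5}. But then $n'Q'=nQ$ gives $9\mid Q$, contrary to (4). This proves
(b).\qed

\end{document}
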